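# PARTIAL-FRACTION PROOF OF THE INNER PRODUCT AND SYMMETRY IDENTITIES FOR MACDONALD'S POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

## 0. INTRODUCTION

Etingof and Kirillov [EK] proved Macdonald's inner product and symmetry identities for the root system $A_{n-1}$ by means of intertwining operators for $U_q\mathfrak{sl}_n$. The purpose of this paper is to derive both identities from the definition of the polynomials $P_\lambda$, using one partial fraction expansion and the uniqueness of the Gauss decomposition of a matrix.

Several other proofs are known. Those of Cherednik [C1, C2] and Chalykh [Ch] cover all root systems, and use double affine Hecke algebras and Baker–Akhiezer functions respectively. For $A_{n-1}$ the standard elementary route ([M, Ch. VI]; see also [N]) starts from Macdonald's difference operators. It continues with Koornwinder's induction, which gives the symmetry and the Pieri formula, and then extracts the norms from the Pieri coefficients. The constant term $\langle 1,1\rangle$ needs a further argument. Okounkov [O2] gave a concise proof of the symmetry, based on the theory of interpolation polynomials. The closest work to ours is Mimachi's short proof of the inner product identity [Mi]. He computes by residues the product $b_\lambda\langle P_\lambda,P_\lambda\rangle$, where $b_\lambda$ is the coefficient in the Cauchy identity. That identity and the explicit formula for $b_\lambda$ are taken from Macdonald's theory, where the formula comes after the Pieri rule.

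We show that this residue computation is enough by itself, for both identities. It implies the Cauchy identity, and $b_\lambda$ never has to be known, because it cancels between $n$ and $n-1$ variables. The same computation replaces Macdonald's operators in the proof of the symmetry. Thus we need no Macdonald operators, no Pieri coefficients, no second scalar product and no constant term theorem.

Lemmas 2.1 and 2.2 are essentially Mimachi's computation; a similar triangularity result is due to Cai [Ca]. The operator we use is the Baxter operator of [GLO], where its eigenvalues are deduced from the known norms. Two ideas in Section 4 come from Koornwinder's proof [M, VI.6]: to read a difference equation as a recurrence on the spectral points, and to use the nonvanishing of a determinant of values at these points. A Gauss decomposition of the matrix of these values also occurs in [O1], as the binomial formula. The passage to generic $k$ follows [EK]. As far as we know, the cancellation in Section 3 and the use of the Baxter operator in Section 4 are new.

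The plan is the following. Section 1 fixes the notation and states the two tools. In Section 2 we diagonalize the operator defined by the Cauchy kernel. In Section 3 we set one variable equal to zero and obtain the inner product identity (Theorem 3.2). In Section 4 we prove the special value and symmetry identities (Corollary 4.4 and Theorem 4.5). Generic $k$ is treated at the ends of Sections 3 and 4.

## 1. Basic definitions

Let $q$ be an indeterminate, $k$ a positive integer, and $t=q^k$. Our $q$ is the $q^2$ of [EK]. We work over $\mathbb C(q)$ and put $(z)_r=(1-z)(1-qz)\cdots(1-q^{r-1}z)$.

A partition is a vector $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ of integers, and $|\lambda|$ is the sum of its entries. We denote by $(\ ,\ )$ the standard scalar product on $\mathbb R^n$ and by $\varepsilon_i$ the standard basis. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of vectors $\varepsilon_i-\varepsilon_{i+1}$; the lexicographic order refines this order. Put $1^n=(1,\dots,1)$, $\delta=(n-1,\dots,1,0)$, and
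$$\xi_\lambda=q^{\lambda+k\delta}=(q^{\lambda_1}t^{n-1},\dots,q^{\lambda_{n-1}}t,\ q^{\lambda_n}).$$
When $\lambda$ is fixed, $z_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}$ denotes the ratio of the $i$-th and $j$-th coordinates of $\xi_\lambda$.

Let $\Lambda^d$ be the space of homogeneous symmetric polynomials of degree $d$ in $x_1,\dots,x_n$, with its basis of orbit sums $m_\lambda$, $|\lambda|=d$. Define
$$\langle f,g\rangle=\frac1{n!}\big[f(x)g(x^{-1})\Delta(x)\big]_0,\qquad \Delta(x)=\prod_{i\ne j}(x_i/x_j)_k,$$
where $[\ ]_0$ is the constant term. Macdonald's polynomials form the orthogonal basis such that
$$P_\lambda=m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu. \tag{1.1}$$
We put $N_\lambda=\langle P_\lambda,P_\lambda\rangle$.

For real $q$ the weight $\Delta$ is nonnegative on the unit torus. Hence the Gram matrices of the $m_\mu$ are invertible, and $P_\lambda$ is determined by (1.1) and the equations $\langle P_\lambda,m_\mu\rangle=0$, $\mu<\lambda$. Multiplication by $x_1\cdots x_n$ is an isometry, so
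$$P_{\lambda+1^n}=x_1\cdots x_nP_\lambda,\qquad N_{\lambda+1^n}=N_\lambda. \tag{1.2}$$
The polynomials of [EK] are obtained by imposing $x_1\cdots x_n=1$, which does not change the norms. The weight of $\mathfrak{sl}_n$ attached to $\lambda$ is $\bar\lambda=\lambda-\frac{|\lambda|}{n}1^n$. The set $R^+$ of positive roots consists of the $\varepsilon_i-\varepsilon_j$, $i<j$, and $\rho=\bar\delta$. Thus $z_{ij}=q^{(\alpha,\lambda+k\rho)}$ for $\alpha=\varepsilon_i-\varepsilon_j$.

Here are the two tools. For a nonempty finite set $A$ of nonzero elements of a field, define $h_r(A)$, $r\in\mathbb Z$, and $w_A(a)$, $a\in A$, by
$$\prod_{a\in A}\frac1{1-az}=\sum_{r}h_r(A)z^r,\qquad w_A(a)=\prod_{b\in A,\ b\ne a}\frac1{1-b/a}.$$
The expansion is at $z=0$, so $h_r(A)=0$ for $r<0$.

**Lemma 1.1.** *For every integer $r>-|A|$ we have $h_r(A)=\sum_{a\in A}w_A(a)a^r$.*

*Proof.* The partial fraction expansion of $\prod_a(1-az)^{-1}$ is $\sum_a w_A(a)/(1-az)$. Expanding at $z=0$ gives the claim for $r\ge0$. For $r<0$, the coefficient of $z^r$ in the expansion at $z=\infty$ is $-\sum_aw_A(a)a^r$. It vanishes for $r>-|A|$, because the product is $O(z^{-|A|})$. □

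The second tool is the Gauss decomposition. A square matrix with nonzero leading principal minors can be written as $LDU$, where $L$ is lower unitriangular, $D$ is diagonal and invertible, and $U$ is upper unitriangular. A factorization of this form is unique.

## 2. The Cauchy kernel and its operator

Consider the power series
$$\Pi(x,y)=\prod_{i,j=1}^n\frac1{(x_iy_j)_k},$$
and define $(Qf)(x)=\langle f,\Pi(x,\cdot)\rangle$, where the inner product is taken in the variables $y$. The part of $\Pi$ of degree $d$ in $y$ lies in $\Lambda^d\otimes\Lambda^d$, so $Q$ maps $\Lambda^d$ to itself.

Let $B=\{1,q,\dots,q^{k-1}\}$ and $w_r=w_B(q^r)$. Put $A(x)=x_1B\cup\dots\cup x_nB$, and call the sets $x_iB$ strings.

**Lemma 2.1.** *For every symmetric polynomial $f$,*
$$(Qf)(x)=\sum_{s\in\{0,\dots,k-1\}^n}C_s(x)f(q^sx),\qquad C_s(x)=\prod_iw_{s_i}\prod_{i\ne j}\frac{(y_i/y_j)_k}{(x_i/y_j)_k}, \tag{2.1}$$
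*where $y=q^sx=(q^{s_1}x_1,\dots,q^{s_n}x_n)$.*

*Proof.* Let $A=A(x)$, so that $|A|=nk$. We have $[y^\beta\,\Pi(x,y^{-1})]_0=\prod_jh_{\beta_j}(A)$. In every monomial $y^\beta$ of $f(y)\Delta(y)$ all exponents are at least $-k(n-1)>-nk$. Therefore Lemma 1.1 gives
$$(Qf)(x)=\frac1{n!}\sum_{y\in A^n}f(y)\Delta(y)\prod_jw_A(y_j).$$

If two coordinates of $y$ lie in the same string, then one of their two ratios is $q^{-r}$ with $0\le r<k$, and $\Delta(y)=0$. The remaining points are the $n!$ permutations of the points $y=q^sx$. At $y=q^sx$ we have $w_A(y_j)=w_{s_j}\prod_{i\ne j}(x_i/y_j)_k^{-1}$, and (2.1) follows. □

Put
$$\kappa(z)=\frac{(qz)_{k-1}}{(q)_{k-1}},\qquad \kappa_\lambda=\prod_{i=1}^n\kappa(q^{\lambda_i}t^{n-i}).$$
Note that $\kappa_\lambda\neq0$.

**Lemma 2.2.** *$Qm_\lambda-\kappa_\lambda m_\lambda$ is a linear combination of the $m_\mu$ with $\mu<\lambda$.*

*Proof.* First,
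$$\sum_{r=0}^{k-1}w_rz^r=\kappa(z). \tag{2.2}$$
Indeed, both sides have degree less than $k$. By Lemma 1.1 applied to $B$, both are equal to $1$ at $z=1$ and to $0$ at $z=q^{-1},\dots,q^{1-k}$.

Now expand (2.1) in powers of $x_2/x_1,\dots,x_n/x_{n-1}$, writing $1+\cdots$ for a power series with constant term $1$. For $i<j$,
$$\frac{(y_i/y_j)_k}{(x_i/y_j)_k}=t^{s_i}(1+\cdots),\qquad \frac{(y_j/y_i)_k}{(x_j/y_i)_k}=1+\cdots.$$
Also $m_\lambda(q^sx)=q^{(s,\lambda)}x^\lambda(1+\cdots)$. Hence, by (2.2),
$$Qm_\lambda=\sum_s\prod_iw_{s_i}(q^{\lambda_i}t^{n-i})^{s_i}\cdot x^\lambda(1+\cdots)=\kappa_\lambda x^\lambda(1+\cdots).$$
Since $Qm_\lambda$ is a symmetric polynomial, the lemma follows. □

**Theorem 2.3.** *We have $QP_\lambda=\kappa_\lambda P_\lambda$ and*
$$\Pi(x,y)=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\qquad\text{where } b_\lambda=\kappa_\lambda/N_\lambda. \tag{2.3}$$

*Proof.* Write $\Pi=\sum b_{\lambda\mu}P_\lambda(x)P_\mu(y)$. By orthogonality, $QP_\mu=N_\mu\sum_\lambda b_{\lambda\mu}P_\lambda$. Lemma 2.2 shows that $N_\mu b_{\mu\mu}=\kappa_\mu$, and that $b_{\lambda\mu}=0$ unless $\lambda\le\mu$. But $b_{\lambda\mu}=b_{\mu\lambda}$, because $\Pi(x,y)=\Pi(y,x)$. So the matrix $(b_{\lambda\mu})$ is diagonal. □

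*Remark.* The existence of an orthogonal basis (1.1) is presupposed by the identities we are proving, but it also follows from this argument. Define $P_\lambda$ by orthogonalizing the $m_\lambda$ in lexicographic order; the proof of Theorem 2.3 still applies. For $k\ge2$ the $\kappa_\lambda$ are distinct, since a product $\prod(1-q^a)$ determines its exponents $a>0$. By Lemma 2.2, the eigenvector $P_\lambda$ then lies in the span of the $m_\mu$, $\mu\le\lambda$. For $k=1$ the Schur polynomials form the required basis.

## 3. Removing a variable and the inner product identity

Let $n\ge2$, and let primes refer to $n-1$ variables. In particular, $x'=(x_1,\dots,x_{n-1})$ and $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$.

**Lemma 3.1.** *If $\lambda_n=0$, then $P_\lambda(x',0)=P_{\lambda'}(x')$ and $b_\lambda=b_{\lambda'}$.*

*Proof.* Put $x_n=y_n=0$ in (2.3). The kernel becomes the kernel in $n-1$ variables, and by (1.2) the terms with $\lambda_n>0$ disappear. Thus
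$$\sum_{\lambda:\ \lambda_n=0}b_\lambda P_\lambda(x',0)P_\lambda(y',0)=\sum_{\lambda'}b_{\lambda'}P_{\lambda'}(x')P_{\lambda'}(y').$$
Both $P_\lambda(x',0)$ and $P_{\lambda'}(x')$ are equal to $m_{\lambda'}$ plus lower terms. Fix the degree, and list the partitions in decreasing lexicographic order. The two sides are then two Gauss decompositions of the matrix of coefficients of $m_{\mu'}(x')m_{\nu'}(y')$ in the kernel. Hence they coincide. □

**Theorem 3.2.** (Macdonald's inner product identity; [EK, Theorem 3.9])
$$\langle P_\lambda,P_\lambda\rangle=\prod_{i<j}\frac{(qz_{ij})_{k-1}}{(qz_{ij}/t)_{k-1}}=\prod_{\alpha\in R^+}\prod_{r=1}^{k-1}\frac{1-q^{(\alpha,\lambda+k\rho)+r}}{1-q^{(\alpha,\lambda+k\rho)-r}}. \tag{3.1}$$

*Proof.* The two products agree factor by factor. We use induction on $n$; for $n=1$ both sides are $1$. By (1.2) we may assume $\lambda_n=0$, so that $z_{in}=q^{\lambda_i}t^{n-i}$. By (2.3), Lemma 3.1 and the equality $\kappa(1)=1$,
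$$\frac{N_\lambda}{N_{\lambda'}}=\frac{\kappa_\lambda}{\kappa_{\lambda'}}=\prod_{i<n}\frac{\kappa(z_{in})}{\kappa(z_{in}/t)}.$$
These are the factors of (3.1) with $j=n$. The other factors give $N_{\lambda'}$ by induction. □

The case $\lambda=0$ is the constant term identity for $A_{n-1}$.

*Remark (generic $k$).* Fix a real $q$ with $0<q<1$, and let $t=q^k$ be a complex number with $|t|<1$. Interpret $(z)_k$ as $(z)_\infty/(tz)_\infty$ in the definition of $\Delta$. Define $P_\lambda$ by (1.1) and orthogonality to the lower $m_\mu$.

The Gram matrices of the $m_\mu$ are holomorphic in $t$ and positive definite for real $t$. So the coefficients of $P_\lambda$ and the numbers $\langle P_\lambda,P_\mu\rangle$ are meromorphic in the disc and regular at $t=0$. The points $t=q,q^2,\dots$ accumulate at $0$. Therefore the orthogonality relations and Theorem 3.2 extend to the disc, the latter in the form
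$$\langle P_\lambda,P_\lambda\rangle=\prod_{i<j}\frac{(qz_{ij})_\infty\,(z_{ij})_\infty}{(tz_{ij})_\infty\,(qz_{ij}/t)_\infty}.$$
The right side is holomorphic for $|t|<1$, since $z_{ij}/t=q^{\lambda_i-\lambda_j}t^{j-i-1}$. This is formula (3.11) of [EK].

## 4. Symmetry identity

We return to an indeterminate $q$ and a positive integer $k$. The degree of a rational function of $q$ is the degree of its numerator minus that of its denominator. If one term of a sum has larger degree than all the others, then the sum has the same degree as this term.

**Lemma 4.1.** *The ratio $S_{\lambda\mu}=P_\lambda(\xi_\mu)/P_\lambda(\xi_0)$ is defined and has degree $(\lambda,\mu)$. All principal minors of the matrix $(S_{\lambda\mu})$ are nonzero.*

*Proof.* We have
$$(1-q^rz)(1-q^r/z)=q^{2r}(1-q^{-r}z)(1-q^{-r}/z).$$
So $\Delta$, divided by a suitable power of $q$, tends to $\prod_{i\ne j}(1-x_i/x_j)$ as $q\to\infty$. The Gram matrices of this limiting weight are positive definite. By Cramer's rule, the coefficients of $P_\lambda$ have degree at most $0$.

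Every monomial $x^\beta\ne x^\lambda$ of $P_\lambda$ has $\beta<\lambda$. Since $\mu+k\delta$ is strictly decreasing, this implies $(\beta,\mu+k\delta)<(\lambda,\mu+k\delta)$. Thus $P_\lambda(\xi_\mu)$ has degree $(\lambda,\mu+k\delta)$, which proves the first claim.

In a principal minor, the term attached to a permutation $\pi$ of the index set has degree
$$\sum_\lambda(\lambda,\pi\lambda)=\sum_\lambda(\lambda,\lambda)-\frac12\sum_\lambda(\lambda-\pi\lambda,\lambda-\pi\lambda).$$
The maximum is attained only at the identity permutation, so the minor is nonzero. □

Let $V_d$ be the span of the functions $\lambda\mapsto S_{\lambda\nu}$, $|\nu|=d$, on the set of all partitions $\lambda$.

**Lemma 4.2.** *Let $k\ge2$. For every $f\in\Lambda^d$, the function $\lambda\mapsto f(\xi_\lambda)$ belongs to $V_d$.*

*Proof.* Define $E_r\in\Lambda^r$ by $\prod_i\kappa(ux_i)=\sum_rE_r(x)u^r$. The $E_r$ generate the algebra of symmetric polynomials, because
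$$\log\prod_i\frac{\kappa(ux_i)}{\kappa(0)}=-\sum_{r\ge1}\frac{u^r}{r}\big(q^r+q^{2r}+\dots+q^{(k-1)r}\big)\sum_ix_i^r$$
expresses every power sum through them. Since $V_0$ consists of the constants, it is enough to show that multiplication by $E_r(\xi_\lambda)$ maps $V_d$ into $V_{d+r}$.

Apply Theorem 2.3 to $P_{\lambda+a1^n}$, and use (1.2) and (2.1). We obtain
$$\sum_su^{|s|}C_s(x)P_\lambda(q^sx)=\sum_ru^rE_r(\xi_\lambda)P_\lambda(x)$$
for $u=q^a$, $a=0,1,2,\dots$. Both sides are polynomials in $u$, so
$$E_r(\xi_\lambda)P_\lambda(x)=\sum_{|s|=r}C_s(x)P_\lambda(q^sx). \tag{4.1}$$

Now put $x=\xi_\mu$. The strings of $A(\xi_\mu)$ are disjoint, so the denominators in (2.1) do not vanish. Suppose that $\nu=\mu+s$ is not a partition. Then $0<\nu_{i+1}-\nu_i<k$ for some $i$. Hence $y_{i+1}/y_i=q^{\nu_{i+1}-\nu_i-k}$ is a zero of $(z)_k$, and $C_s(\xi_\mu)=0$. Dividing (4.1) by $P_\lambda(\xi_0)$, we therefore express $E_r(\xi_\lambda)S_{\lambda\mu}$ as a linear combination of the $S_{\lambda\nu}$, $|\nu|=|\mu|+r$, with coefficients independent of $\lambda$. □

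**Theorem 4.3.** (Koornwinder) *$S_{\lambda\mu}=S_{\mu\lambda}$ for all partitions $\lambda,\mu$.*

*Proof.* If $k=1$, then $P_\lambda$ is the Schur polynomial $\det(x_i^{\lambda_j+\delta_j})/\det(x_i^{\delta_j})$. The claim follows because $\det(q^{(\mu_i+\delta_i)(\lambda_j+\delta_j)})$ is symmetric in $\lambda,\mu$.

Let $k\ge2$ and fix $d$. Lemma 4.2, applied to $P_\mu/P_\mu(\xi_0)$ with $|\mu|=d$, gives constants $c_{\mu\nu}$ such that
$$S_{\mu\lambda}=\sum_{|\nu|=d}c_{\mu\nu}S_{\lambda\nu}\qquad\text{for all }\lambda. \tag{4.2}$$
We must show that $c=(c_{\mu\nu})$ is the identity matrix.

List the partitions of $d$ in increasing lexicographic order, and put $\eta=((d+1)^{n-1},\dots,d+1,1)$. The numbers $(\eta,\nu)$ increase strictly along the list. Given $\mu$, let $\nu$ be the last partition with $c_{\mu\nu}\ne0$. Take $\lambda=M\eta$ in (4.2) and compare degrees. By Lemma 4.1, for all large $M$,
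$$M(\eta,\mu)=M(\eta,\nu)+\deg c_{\mu\nu}.$$
Hence $\nu=\mu$, so $c$ is lower triangular and invertible.

Let $S$ be the matrix $(S_{\lambda\mu})$ with $|\lambda|=|\mu|=d$. By Lemma 4.1 it has a Gauss decomposition $S=LDU$. By (4.2),
$$S=cS^T=(cU^TD)\,L^T,$$
and $cU^TD$ is lower triangular. Uniqueness of the decomposition gives $U=L^T$. Thus $S=S^T$, and $c=1$ because $S$ is invertible. □

**Corollary 4.4.** (Macdonald's special value identity)
$$P_\lambda(\xi_0)=t^{\sum_i(i-1)\lambda_i}\prod_{i<j}\frac{(z_{ij})_k}{(t^{j-i})_k}. \tag{4.3}$$

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Both sides are multiplied by $t^{n(n-1)/2}$ when $1^n$ is added to $\lambda$, so we may assume $\lambda_n=0$.

Put $y=(y_1,0,\dots,0)$ in (2.3). By (1.1), only the partitions $(r,0,\dots,0)$ contribute, so $P_{(r,0,\dots,0)}(x)$ is proportional to $h_r(A(x))$. For $\mu=(r,0,\dots,0)$, Theorem 4.3 therefore reads
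$$P_\lambda(q^rt^{n-1},t^{n-2},\dots,1)\;h_r(A(\xi_0))=P_\lambda(\xi_0)\;h_r(A(\xi_\lambda)). \tag{4.4}$$

The set $A(\xi_\lambda)$ consists of distinct nonnegative powers of $q$, one of which is $1$. By Lemma 1.1, $h_r(A(\xi_\lambda))$ is a polynomial in $u=q^r$ with constant term
$$w_{A(\xi_\lambda)}(1)=\frac1{(q)_{k-1}\prod_{i<n}(z_{in})_k}.$$
The same holds for $\lambda=0$. So (4.4) is an identity of polynomials in $u$. Setting $u=0$ and using Lemma 3.1, we get
$$P_\lambda(\xi_0)=P_{\lambda'}(t^{n-2},\dots,1)\prod_{i<n}\frac{(z_{in})_k}{(t^{n-i})_k},$$
which completes the induction. □

**Theorem 4.5.** (Symmetry identity; [EK, Theorem 4.3])
$$\frac{P_\mu(q^{\bar\lambda+k\rho})}{P_\lambda(q^{\bar\mu+k\rho})}=q^{k(\rho,\lambda-\mu)}\prod_{\alpha\in R^+}\prod_{r=0}^{k-1}\frac{1-q^{(\alpha,\mu+k\rho)+r}}{1-q^{(\alpha,\lambda+k\rho)+r}}. \tag{4.5}$$

*Proof.* Adjoin $q^{1/2n}$ to the ground field. By homogeneity and (4.3),
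$$P_\lambda(q^{\bar\mu+k\rho})=q^{-|\lambda||\mu|/n}S_{\lambda\mu}\,P_\lambda(t^\rho),\qquad P_\lambda(t^\rho)=t^{-(\rho,\lambda)}\prod_{i<j}\frac{(z_{ij})_k}{(t^{j-i})_k}.$$
By Theorem 4.3, the left side of (4.5) equals $P_\mu(t^\rho)/P_\lambda(t^\rho)$, which is the right side. □

*Remark (generic $k$).* Theorem 4.3 and Corollary 4.4 can be written without reference to $k$:
$$P_\lambda(\xi_\mu)P_\mu(\xi_0)=P_\mu(\xi_\lambda)P_\lambda(\xi_0),\qquad P_\lambda(\xi_0)=t^{\sum_i(i-1)\lambda_i}\prod_{i<j}\frac{(t^{j-i+1})_{\lambda_i-\lambda_j}}{(t^{j-i})_{\lambda_i-\lambda_j}}.$$
In the setting of the remark in Section 3, all terms are meromorphic for $|t|<1$ and regular at $t=0$. Hence both identities hold in the disc. So does (4.5), with each product $(z)_k$ read as $(z)_\infty/(tz)_\infty$. The coefficients of $P_\lambda$ are rational in $q$ and $t$ [M, VI.4, VI.9], so the identities also hold for generic $t$ outside the disc.
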